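# Liquidity on a Lattice: Optimal Design of Finite-State Universal Predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite-state predictor reads an arbitrary binary sequence and forecasts each bit from one of $K$ memory states. Meron and Feder (2004) showed that the best deterministic predictor has per-symbol regret between order $K^{-4/5}$ and order $K^{-2/3}$ against the best constant forecast. We close this gap and determine the leading constant. The optimal regret is $(c+o(1))K^{-4/5}$ for log loss, square loss, and a broad class of proper losses, where $c$ is explicit in terms of the loss and one universal constant.

We treat the predictor as a market maker and optimize its liquidity, as Goyal, Ramseyer, Goel and Mazières did for constant function market makers. A maximum principle shows that no machine, whatever its transitions, asymptotically beats the resulting design. We also find the optimal exponent for every finite alphabet under Brier loss, and remove the logarithm from the bound for randomized predictors under log loss.

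## 1 Introduction

An adaptive compressor must assign a probability to each bit before seeing it. With unbounded memory, it can count zeros and ones and do essentially as well as the best constant probability in hindsight. Practical coders instead keep a small state for each context and update it by table lookup. Such a *finite-state predictor* pays a positive regret per symbol forever.

**Example 1.1 (Finite-state predictors).**

1. A saturating counter moves up one state after a 1 and down one state after a 0.
2. The exponentially decaying memory machine [2, 3] updates its forecast by $x\leftarrow x+\eta(b-x)$ and rounds to a grid of $K$ points.
3. Samaniego's counter [9] moves up or down at random, with probabilities that depend on its state.

The second machine has regret of order $\eta+(K\eta)^{-2}$, which is $K^{-2/3}$ for the best $\eta$. Meron and Feder [2] proved that no deterministic machine does better than order $K^{-4/5}$. To our knowledge, the correct exponent has remained open since.

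### 1.1 Our Contributions

We show that the exponent is $4/5$ and identify the constant (Theorem 4.2). In the table, $\kappa\in(1.14,2.15)$ is the universal constant of Lemma 4.1 and $\mathrm B$ is the beta function.

| Predictor and loss | Known regret [2] | This paper |
|---|---|---|
| Deterministic, square | $\Omega(K^{-4/5})$, $O(K^{-2/3})$ | $\sim(\kappa/6)^{4/5}K^{-4/5}$ |
| Deterministic, log | $\Omega(K^{-4/5})$, $O(K^{-2/3})$ | $\sim\frac12\big(\kappa\,\mathrm B(\frac34,\frac34)\big)^{4/5}K^{-4/5}$ |
| Deterministic, Brier, $d+1$ symbols | | $\Theta\big(K^{-\frac{2d+2}{d(2d+3)}}\big)$ |
| Randomized, log | $\Omega(1/K)$, $O(\log K/K)$ | $\le\ln(1+1/K)$ |

Our method comes from Goyal et al. [1], who describe a trading curve by its *liquidity* $L$ at each price. Capital is linear in $L$ and inefficiency is proportional to $1/L$, so the design problem is convex and can be solved one price at a time. For a predictor, states play the role of capital and slippage plays the role of inefficiency.

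Two features are new here. First, a deterministic machine stores its inventory on a lattice, so the cost of liquidity is the denominator of a fraction near the current forecast. Different forecasts call for different lattices, and we join them by stretches of constant price (§3.3). Second, an arbitrary machine need not follow any curve. We extract one by sorting its forecasts, and compare it with the optimal curve (§4.2).

§2 defines the problem and §3 turns curves into machines. §4 optimizes the curve and proves optimality. §5 treats common losses, and §6 treats larger alphabets and randomization.

### 1.2 Related Work

The closest line of work studies finite-memory prediction of individual sequences.

- Rajwan and Feder [3] and Meron and Feder [2] developed the model. Threshold sequences, and the count of denominators behind the exponent $4/5$, are due to [2]. We use both in our lower bounds.
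- Ingber and Feder [4] refined the lower bound for log loss and designed machines that they evaluated numerically.
- Dar and Feder [5] showed that $K^{-2/3}$ is the right order for *real-valued* sequences under square loss. Our result shows that binary sequences are strictly easier.

For i.i.d. bits the optimal squared error is $\Theta(1/K)$ [6, 7]. The deterministic estimator of [7], like our predictor, is a chain of smaller machines. See [8] for a survey of that setting.

The correspondence between market makers and online learners is classical [11], as is the description of proper losses by a weight [10]. Smallest denominators in random intervals and boxes are studied in [12, 13].

## 2 Preliminaries

**Definition 2.1 (Loss).** A *weight* $w$ defines the loss of a forecast $x\in(0,1)$ by
$$\ell(x,1)=\int_x^1(1-u)w(u)\,du,\qquad \ell(x,0)=\int_0^x u\,w(u)\,du .$$
The *price* of $x$ is $\theta(x)=\ell(x,0)-\ell(x,1)$, so $\theta'=w$. For $r\in[0,1]$, the *divergence* is $\Delta(r,x)=\int_r^x(u-r)w(u)\,du\ge0$.

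**Assumption 1.** The weight is continuous and positive on $(0,1)$, and $w(x)\le A/(x(1-x))$ for a constant $A$.

Square loss has $w=2$. Log loss, in nats, has $w=1/(x(1-x))$.

**Definition 2.2 (Predictor).** A $K$-state predictor has an initial state, a time-invariant transition map $[K]\times\{0,1\}\to[K]$, and a forecast for each state. Let $x^{(t)}$ be its forecast just before it reads $b_t$. Its *regret* is
$$\limsup_{T\to\infty}\ \max_{b_1,\dots,b_T}\ \sup_{q\in(0,1)}\ \frac1T\sum_{t=1}^T\big[\ell(x^{(t)},b_t)-\ell(q,b_t)\big].$$
We write $K^*(R)$ for the least number of states that achieves regret at most $R$.

Allowing the forecasts $0$ and $1$ would not change our results. They can be moved inward at an arbitrarily small cost.

**Observation 1.** For $x,q\in(0,1)$, $r\in[0,1]$ and $b\in\{0,1\}$,
$$\ell(x,b)-\ell(q,b)=\Delta(r,x)-\Delta(r,q)-(\theta(x)-\theta(q))(b-r),\tag{1}$$
$$\Delta(r,x)\le A\,\frac{(r-x)^2}{x(1-x)}.\tag{2}$$

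For (1), integrate $\partial_x\ell(x,b)=(x-r)w(x)-(b-r)w(x)$. For (2), bound $\Delta$ by $A$ times the Kullback–Leibler divergence, which is at most the $\chi^2$ divergence.

By (1), the best constant for a string is its frequency $r$ of ones, and the constant $x$ loses $\Delta(r,x)$ per symbol against it.

**Observation 2.** Restricting $q$ to $[1/T,1-1/T]$ changes the best total loss by $O(1)$. On this range, $|\theta(q)|=O(\log T)$.

## 3 Model

### 3.1 Liquidity

A *curve* is a differentiable convex function $C$ of an *inventory* $y\in\mathbb R$. Its derivative is the spot price. Its *liquidity* is $L=1/C''$, the inventory needed to move the price by one unit. For log loss this is inventory per unit of log-odds, in analogy with [1].

We run the curve with a *drift* $r\in[0,1]$. At inventory $y$, the forecast $x$ is given by
$$\theta(x)=C(y+1-r)-C(y-r).\tag{3}$$
After reading $b$, the inventory becomes $y+b-r$. If $r=a/D$ with $a$ and $D$ integers, the inventory stays on the lattice $\frac1D\mathbb Z$. One unit of inventory therefore costs $D$ states.

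### 3.2 Inefficiency

**Lemma 3.1.** Fix $q$ and let $\Phi(y)=C(y)-\theta(q)y$. For both values of $b$,
$$\ell(x,b)-\ell(q,b)+\Phi(y+b-r)-\Phi(y)=\Delta(r,x)-\Delta(r,q)+s,$$
where $s=rC(y+1-r)+(1-r)C(y-r)-C(y)$ is the *slippage*. If $C'$ is $(1/L)$-Lipschitz on $[y-r,y+1-r]$, then $s\le r(1-r)/(2L)$.

*Proof.* Substituting (3) gives $C(y+b-r)-C(y)=\theta(x)(b-r)+s$ for $b=0$ and for $b=1$. Now apply (1). The bound on $s$ follows from $C(y+t)\le C(y)+C'(y)t+t^2/(2L)$. ∎

We call the left side of the identity the *amortized cost* of a step. It is small when the liquidity is high and the drift is close to the forecast.

### 3.3 From Curves to Machines

The drift must change as the forecast moves, and each change of lattice requires rounding. An adversary who could force rounding at every step would accumulate a large error. We prevent this by placing a long stretch of constant price between consecutive lattices.

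**Definition 3.2 (Schedule).** A schedule consists of points $0<z_0<\dots<z_n<1$ and the following data.

1. For $1\le i\le n$, *cell* $i$ is $[z_{i-1},z_i]$. It has a drift $r_i=a_i/D_i\in[0,1]$, not necessarily in lowest terms, and a liquidity $L_i>0$. Its *width* is $\lambda_i=L_i(\theta(z_i)-\theta(z_{i-1}))$.
2. The *end cells* $0$ and $n+1$ are $\{z_0\}$ and $\{z_n\}$. They have drifts $0$ and $1$, width $0$, and denominators $D_0=D_1$ and $D_{n+1}=D_n$.
3. Each point $z_j$ has an integer *buffer size* $W_j\ge1$, with $W_0=W_n=1$.

The schedule is *$R$-feasible* if both conditions below hold.

- **(F1)** For every cell $i$ and every $x$ in it, $\Delta(r_i,x)+r_i(1-r_i)/(2L_i)\le R$. The second term is omitted for end cells.
- **(F2)** If distinct cells $i,i'\in\{1,\dots,n\}$ meet at $z_j$, then every $r'$ with $|r'-r_i|\le1/(W_jD_{i'})$ lies in $[0,1]$ and satisfies $\Delta(r',z_j)\le R$.

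**Proposition 3.3.** An $R$-feasible schedule yields a predictor with regret at most $R$ and at most
$$\sum_{i=0}^{n+1}D_i\,(\lambda_i+W_{i-1}+W_i+13)$$
states, where $W_{-1}=W_{n+1}=0$.

*Proof.* **The curve.** Starting at $y=0$, lay out buffer $0$, core $1$, buffer $1$, …, core $n$, buffer $n$. Buffer $j$ is an interval $[u_j,v_j]$ of length $W_j+6$ on which $C'=\theta(z_j)$. Core $i$ has length $\lambda_i$, and on it $C'$ rises linearly from $\theta(z_{i-1})$ to $\theta(z_i)$.

**The machine.** Put $Z_i=[u_{i-1}+2,\,v_i-2]$ for $1\le i\le n$. Put $Z_0=[u_0,v_0-2]$ and $Z_{n+1}=[u_n+2,v_n]$. The states are the pairs $(i,y)$ with $y\in Z_i\cap\frac1{D_i}\mathbb Z$, which gives the stated count. The initial state is $(0,0)$.

State $(i,y)$ forecasts by (3) with drift $r_i$. The interval $[y-r_i,y+1-r_i]$ stays within core $i$ and its two buffers, so the forecast lies in cell $i$.

On reading $b$, set $y'=y+b-r_i$. If $y'\in Z_i$, move to $(i,y')$. Otherwise *switch* to the neighboring cell $i'$ on the side where $y'$ left $Z_i$, rounding $y'$ to a nearest point of $\frac1{D_{i'}}\mathbb Z$. The drifts $0$ and $1$ prevent any exit through the two outer ends.

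A rightward switch through buffer $j$ lands in $[v_j-2.5,\,v_j-0.5]$. A leftward one lands in $[u_j+0.5,\,u_j+2.5]$. In both cases the new state is valid and the rounding happens inside the buffer.

**The regret.** Ignoring rounding, each step has amortized cost at most $R$, by Lemma 3.1 and (F1). Switches to or from an end cell involve no rounding.

Consider any other switch, say rightward from cell $i$ through buffer $j=i$, with rounding error $e$. It increases $\Phi$ by $e(\theta(z_j)-\theta(q))$. The visit to cell $i$ began at an inventory of at most $u_j+2.5$, and each step moves the inventory by at most $1$. So the visit lasted at least $W_j$ steps, and its last $W_j$ steps started in $(u_j+4,\,v_j-2]$. These steps forecast $z_j$ and have no slippage.

Share the increase in $\Phi$ equally among these steps. By (1), each then costs
$$\Delta(r_i,z_j)-\Delta(r_i,q)+\frac e{W_j}\big(\theta(z_j)-\theta(q)\big)=\Delta(r',z_j)-\Delta(r',q),\qquad r'=r_i-\frac e{W_j}.$$
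This is at most $R$ by (F2). Leftward switches are symmetric, and no step is charged twice.

The inventory is bounded, so Observation 2 bounds the total change in $\Phi$ by $O(\log T)$. The total regret is therefore at most $RT+O(\log T)$. ∎

## 4 Optimizing Liquidity

### 4.1 A Convex Program for State Allocation

We first derive the answer informally. Ignore the buffers, and fix a drift $r(x)$ with denominator $D(x)$ at each forecast $x$. Proposition 3.3 suggests the program
$$\text{minimize }\int_0^1 D(x)L(x)w(x)\,dx\quad\text{subject to}\quad\Delta(r(x),x)+\frac{x(1-x)}{2L(x)}\le R\ \text{ for all }x.$$
The objective is linear in $L$ and the constraints are convex. At the optimum every constraint is tight, so
$$L(x)=\frac{x(1-x)}{2\,(R-\Delta(r(x),x))}.$$

Put $h^2=2R/w(x)$ and approximate $\Delta(r,x)$ by $w(x)(x-r)^2/2$. The best drift then uses $x(1-x)\nu_h(x)/h^2$ states per unit of $x$, where
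$$\nu_h(x)=\min\left\{\frac{D}{1-(x-a/D)^2/h^2}\ :\ a\in\mathbb Z,\ D\in\mathbb N,\ |x-a/D|<h\right\}.$$
This function oscillates rapidly, but it has a limiting average. The rest of the section is rigorous.

**Lemma 4.1.** For a lattice $\Lambda\subset\mathbb R^2$, let
$$N(\Lambda)=\min\Big\{\frac{u^3}{u^2-v^2}:(u,v)\in\Lambda,\ |v|<u\Big\}.$$
Let $\kappa$ be the mean of $N$ over Haar-random lattices of covolume one. Then $1.14<\kappa<2.15$, and for every bounded interval $I$,
$$\lim_{h\to0}\sqrt h\int_I\nu_h(x)\,dx=\kappa|I|.$$

The proof is in Appendix A.1.

**Theorem 4.2.** Under Assumption 1, as $R\to0$,
$$K^*(R)=(\kappa+o(1))\,(2R)^{-5/4}\int_0^1x(1-x)\,w(x)^{5/4}\,dx.$$

Appendix A.2 proves the upper bound by building a feasible schedule. Appendix A.3 proves the lower bound from the next two lemmas.

### 4.2 Optimality Among All Machines

Take any predictor with regret at most $R$. Delete its unreachable states, and number the others so that their forecasts satisfy $x_1\le\dots\le x_K$. Put $\theta_k=\theta(x_k)$, with the conventions $x_0=0$, $x_{K+1}=1$, $\theta_0=-\infty$ and $\theta_{K+1}=\infty$.

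The partial sums of the $\theta_k$ form a discrete convex curve. For $1\le a\le j$ and $1\le c\le K-j$, we measure its curvature at $j$ by
$$G_j(a,c)=\frac1c\sum_{k=j+1}^{j+c}\theta_k-\frac1a\sum_{k=j-a+1}^{j}\theta_k.$$
This quantity is nondecreasing in $a$ and in $c$.

**Lemma 4.3 (Threshold cycles).** Let $x\in(0,1)$ and $x_j\le x\le x_{j+1}$. There are integers $0\le a\le j$ and $0\le c\le K-j$, not both zero, such that $r=a/(a+c)$ satisfies $\Delta(r,x)\le R$. If $a,c\ge1$, then moreover
$$\Delta(r,x)+\min\{r(1-x),\,x(1-r)\}\,G_j(a,c)\le R.$$

*Proof.* Feed the machine a 1 whenever its state is at most $j$, and a 0 otherwise. It eventually repeats a simple cycle. Let $a$ and $c$ count the ones and zeros on this cycle. The constant $x$ loses $\Delta(r,x)$ per symbol against the best constant.

The machine's excess loss over the constant $x$ is nonnegative at every step. At a state $k\le j$ it is
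$$\int_{x_k}^x(1-u)w(u)\,du\ge(1-x)(\theta(x)-\theta_k).$$
At a state $k>j$ it is similarly at least $x(\theta_k-\theta(x))$.

The states on the cycle are distinct. These bounds are therefore smallest when the cycle consists of the states $j-a+1,\dots,j+c$. Averaging over the cycle gives both claims. ∎

The pair $(a,c)$ may vary arbitrarily with $j$. The next lemma shows that such variation does not save states.

**Lemma 4.4 (Maximum principle).** Let $\alpha<\beta$ and $\mu,B>0$. Suppose that every $j$ with $\theta_j<\beta$ and $\theta_{j+1}>\alpha$ has a pair $(a,c)$ with
$$G_j(a,c)\le\min\Big\{B,\ \frac{a+c}{2\mu}\Big\}.$$
Then at least $\mu(\beta-\alpha-4B)-2$ states have prices in $(\alpha,\beta)$.

*Proof.* Let $E=\lceil2\mu B\rceil$. Replace each $a$ by $\min(a,E)$ and each $c$ by $\min(c,E)$. The bound $G_j(a,c)\le(a+c)/(2\mu)$ survives: $G_j$ does not increase, and if either number was truncated then the right side is at least $B$.

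Let $k_1=\#\{k:\theta_k\le\alpha\}$ and $k_2=\#\{k:\theta_k<\beta\}$. It suffices to show that $k_2-k_1+2E\ge\mu(\beta-\alpha)$. Suppose not. Then the evenly spaced prices
$$\tilde\theta_k=\alpha+(k-k_1+E)/\mu,\qquad k_1-E<k\le k_2+E,$$
all lie in $(\alpha,\beta)$.

On the integers from $\max(0,k_1-E)$ to $\min(K,k_2+E)$, let $F$ be a function with increments $F(k)-F(k-1)=\theta_k-\tilde\theta_k$. It strictly decreases up to $k_1$ and strictly increases after $k_2$. Its largest minimizer $j$ therefore lies in $[k_1,k_2]$, and so has a pair $(a,c)$ with $a,c\le E$.

Now $F(j+c)>F(j)$ and $F(j-a)\ge F(j)$. Hence
$$0<\frac{F(j+c)-F(j)}c-\frac{F(j)-F(j-a)}a=G_j(a,c)-\frac{a+c}{2\mu},$$
a contradiction. ∎

## 5 Common Losses

Let $R^*(K)$ be the infimum of the regret over $K$-state predictors. Since $K^*$ is monotone, Theorem 4.2 can be inverted.

**Corollary 5.1 (Square loss).** $R^*(K)\sim(\kappa/6)^{4/5}K^{-4/5}$.

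*Proof.* Take $w=2$ and use $\int_0^1x(1-x)\,dx=1/6$. ∎

**Corollary 5.2 (Log loss).** $R^*(K)\sim\frac12\big(\kappa\,\mathrm B(\frac34,\frac34)\big)^{4/5}K^{-4/5}$ nats per symbol.

*Proof.* The integrand in Theorem 4.2 is $(x(1-x))^{-1/4}$. ∎

The two losses call for different allocations. Square loss places the most states near $1/2$, while log loss places them most densely near $0$ and $1$.

## 6 Larger Alphabets and Randomization

### 6.1 Larger Alphabets

With $d+1$ symbols, a forecast is a point $x$ of the probability simplex. Its Brier loss on symbol $b$ is $\|x-e_b\|^2$, where $e_b$ is the $b$-th unit vector. Regret is defined as before.

**Theorem 6.1.** For each fixed $d\ge1$, the least number of states of a deterministic predictor with Brier regret at most $R$ is
$$\Theta\big(R^{-d-\frac d{2d+2}}\big)\qquad\text{as }R\to0.$$

The factor $R^{-d}$ is the volume of inventory, and the remaining factor is a typical denominator. The proof is in Appendix A.4.

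### 6.2 Randomized Transitions

A randomized machine can implement a fractional drift by tossing a coin, so it does not pay for denominators. Its regret is defined with an expectation over these tosses. The machine below is Samaniego's counter [9] with Laplace's forecasts.

**Proposition 6.2.** For every $K\ge2$, some randomized $K$-state predictor has log-loss regret at most $R=\ln(1+1/K)$.

*Proof.* Let $n=K-1$. State $k\in\{0,\dots,n\}$ forecasts $x_k=(k+1)/(n+2)$. After a 1 it moves up with probability $1-k/n$. After a 0 it moves down with probability $k/n$. Otherwise it stays.

Fix $q$, and define a potential by
$$\Phi(k+1)-\Phi(k)=\frac n{n-k}\Big(R-\ln\frac q{x_k}\Big),\qquad 0\le k<n.$$
Reading a 1 in state $k<n$ then has expected amortized cost exactly $R$.

For $\rho=(k+1)/(n+1)$, we have
$$\rho\ln\frac q{x_k}+(1-\rho)\ln\frac{1-q}{1-x_{k+1}}=R-\mathrm{KL}(\rho\|q)\le R.$$
Reading a 0 in state $k+1$ therefore has expected amortized cost
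$$\ln\frac{1-q}{1-x_{k+1}}-\frac\rho{1-\rho}\Big(R-\ln\frac q{x_k}\Big)\le R.$$

A 1 in state $n$ and a 0 in state $0$ leave the state unchanged and cost at most $\ln\frac{n+2}{n+1}=R$. By Observation 2, the potential contributes only $O(\log T)$ in total. ∎

This matches the $\Omega(1/K)$ lower bound of [2].

## 7 Conclusion

Viewing a predictor as a market maker turns the choice of a transition table into an allocation of liquidity. The optimal allocation has regret of order $K^{-4/5}$, and a maximum principle shows that its leading constant cannot be improved. Randomization improves the order to $1/K$.

We do not have a closed form for $\kappa$. For three or more symbols, we have found the exponent under Brier loss, but not the constant, and we have not treated log loss.

## A Omitted Proofs

### A.1 Proof of Lemma 4.1

Let $Q_h(x)$ be the least denominator of a fraction at distance less than $h$ from $x$. We first show that, for $0<h<1$ and $M\ge1$,
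$$\int_I(Q_h-M)_+\,dx\le\frac{2|I|}{hM}+6\big(1+\ln(1/h)\big)^2.\tag{4}$$

For $t\ge1$, Dirichlet's theorem gives a fraction $a/D$ with $D\le t$ and $|x-a/D|<1/(Dt)$. If $Q_h(x)>t$, this forces $D<1/(ht)$. The set of such $x\in I$ therefore has measure at most
$$\sum_{D<1/(ht)}(|I|D+3)\frac2{Dt}\le\frac{2|I|}{ht^2}+\frac{6(1+\ln(1/h))}t,$$
and it is empty for $t\ge1/h$. Integrating over $t\ge M$ proves (4). Taking $M=h^{-1/2}$ gives
$$\int_IQ_h\,dx\le3|I|h^{-1/2}+6\big(1+\ln(1/h)\big)^2.\tag{5}$$

Next, let
$$\Lambda_{x,h}=\big\{(D\sqrt h,\ (Dx-a)/\sqrt h):D,a\in\mathbb Z\big\}.$$
This lattice has covolume one, and $N(\Lambda_{x,h})=\sqrt h\,\nu_h(x)$.

The function $N$ is finite and continuous. Indeed, $u^3/(u^2-v^2)$ is at least $u$ on the cone $|v|<u$, and it tends to infinity at every nonzero boundary point of the cone.

We use the equidistribution of long horocycle segments [14]: *for every bounded continuous function $f$ on the space of covolume-one lattices and every bounded interval $I$, the mean of $f(\Lambda_{x,h})$ over $x\in I$ tends to the Haar mean of $f$ as $h\to0$.*

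Apply this to $f=\min(N,M)$. Since $\nu_h\le\frac43Q_{h/2}$, inequality (4) gives
$$\int_I(\sqrt h\,\nu_h-M)_+\,dx\le\frac{8|I|}M+o(1).$$
Letting $h\to0$ and then $M\to\infty$ proves the limit.

Finally, $Q_h\le\nu_h\le\frac54Q_{h/\sqrt5}$. Chen and Haynes [12] proved that $\int_0^1Q_h\,dx\sim16/(\pi^2\sqrt{2h})$. These two facts give the numerical bounds on $\kappa$. ∎

### A.2 Proof of Theorem 4.2: Upper Bound

Fix $\delta,\varepsilon\in(0,1/4)$. Partition $[\delta,1-\delta]$ into finitely many intervals, called *blocks*. Make them small enough that the closure of each block $I$ has constants with
$$w^-<w(x)<w^+\le(1+\varepsilon)w^-,\qquad v^-<x(1-x)<v^+\le(1+\varepsilon)v^-.$$
These inequalities also hold on a neighborhood of $I$. Below, $R\to0$, and implied constants may depend on $w$, $\delta$ and $\varepsilon$ unless stated otherwise.

**Interior cells.** For a block $I$, put $H=\sqrt{2R/w^+}$ and $h=(1-2\varepsilon)H$. Split $I$ into cells with lengths in $[\varepsilon H/2,\varepsilon H]$.

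In each cell $J$, choose a point $x^*$ where $\nu_h$ is at most its mean over $J$. Let $r=a/D$ attain $\nu_h(x^*)$, and put $t=|x^*-r|<h$. Give the cell the drift $r$ and the liquidity
$$L=\frac{v^+}{w^+(h^2-t^2+\varepsilon H^2)}.$$
For $x\in J$ we have $|x-r|\le t+\varepsilon H$. Hence
$$\Delta(r,x)+\frac{r(1-r)}{2L}\le\frac{w^+}2\big[(t+\varepsilon H)^2+h^2-t^2+\varepsilon H^2\big]\le\frac{w^+}2\big[(1-\varepsilon)^2+\varepsilon\big]H^2\le R,$$
which is (F1). If $|r'-r|\le\varepsilon H$, then $|x-r'|<H$, so $\Delta(r',x)\le R$.

The width of the cell satisfies $\lambda\le v^+|J|/(h^2-t^2+\varepsilon H^2)$. Thus $D\lambda\le v^+h^{-2}\int_J\nu_h$. Summing over the cells of $I$ and using Lemma 4.1,
$$\sum D\lambda\le(\kappa+o(1))\,v^+|I|\,h^{-5/2}.\tag{6}$$
We also have $\sum\lambda=O(R^{-1})$ and, because $D\le\nu_h(x^*)$, $\sum D=O(R^{-3/4})$.

**Cells near 0.** Let $m=\lceil\sqrt{144A\delta/R}\,\rceil$ and $\gamma=\delta/m^2$. Then $\gamma\le R/(144A)$ and $\gamma\sim R/(144A)$. The end cell is $\{\gamma\}$, and it satisfies (F1) by (2).

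For $2\le k\le m$, take the cell $J_k=[\gamma(k-1)^2,\gamma k^2]$. Its drift $r_k$ is a fraction in $J_k$ with least denominator $D_k$. Choose its liquidity so that its width is $k$.

Let $x\in J_k$ and $|r'-r_k|\le\gamma k/2$. Then $r'\in[0,1]$, $|r'-x|\le3\gamma k$ and $x\ge\gamma k^2/4$. By (2),
$$\Delta(r',x)\le72A\gamma\le R/2.$$
The price rises by at most $16A/k$ across $J_k$. The slippage term is therefore at most $\gamma k^2\cdot16A/(2k^2)\le R/2$, and (F1) holds.

Give the point between $J_k$ and $J_{k+1}$ the buffer size $5k$. Both denominators are at least $1/(\gamma(k+1)^2)$, and $\gamma(k+1)^2/(5k)\le\gamma k/2$. So (F2) holds at that point.

These cells use $O(\sum_kkD_k)$ states, with an absolute constant. To bound the sum, consider the indices $2^j\le k<2^{j+1}$ and put $h_j=\gamma2^{j-1}$. The middle third of $J_k$ has length at least $\gamma k/2$, and $D_k\le Q_{h_j}$ on it. By (5), these indices contribute at most
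$$\frac2\gamma\int_0^{\gamma4^{j+1}}Q_{h_j}\,dx=O\big(\gamma^{-1/2}2^{3j/2}+\gamma^{-1}\log^2(1/\gamma)\big).$$
Summing over $2^j\le m$ gives
$$\sum_kkD_k\le C_A\,\delta^{3/4}R^{-5/4}+O\big(R^{-1}\log^3(1/R)\big),\tag{7}$$
where $C_A$ depends only on $A$. The cells near $1$ are built symmetrically.

**Remaining buffers.** Rewrite every drift so that its denominator is the least multiple of the old one that is at least $R^{-1/8}$. This preserves the conditions already checked. It adds $O(R^{-9/8})$ states, because the widths and buffer sizes chosen so far sum to $O(R^{-1})$.

The points still without a buffer size lie in $[\delta,1-\delta]$. Each cell touching such a point tolerates a change of drift of order $\sqrt R$, namely $\varepsilon H$ or $\gamma m/2$. A common buffer size of order $R^{1/8}/\sqrt R=R^{-3/8}$ therefore ensures (F2).

The denominators of these cells sum to $O(R^{-3/4})$, so these buffers use $O(R^{-9/8})$ states. The two end cells use $O(R^{-1})$ states.

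By Proposition 3.3, (6) and (7),
$$\limsup_{R\to0}\,(2R)^{5/4}K^*(R)\le\kappa(1-2\varepsilon)^{-5/2}\sum_Iv^+(w^+)^{5/4}|I|+C_A'\,\delta^{3/4},$$
where $C_A'$ depends only on $A$. Let $\varepsilon\to0$ and then $\delta\to0$. The limiting integral is finite by Assumption 1. ∎

### A.3 Proof of Theorem 4.2: Lower Bound

Use the same blocks, and take any predictor with regret at most $R$. For a block $I$, now put $H=\sqrt{2R/w^-}$ and $h=(1+2\varepsilon)H$. Split $I$ into cells with lengths in $[\varepsilon H/2,\varepsilon H]$.

Fix a cell $J$. Let $\bar\nu$ be the mean of $\nu_h$ over $J$, and choose $x^*\in J$ with $\nu_h(x^*)\ge\bar\nu$. Let $[\alpha,\beta]=\theta(J)$.

Suppose that $\theta_j<\beta$ and $\theta_{j+1}>\alpha$. Then some $x\in J$ lies in $[x_j,x_{j+1}]$. Let $a,c,r$ be given by Lemma 4.3.

The bound $\Delta(r,x)\le R$ forces $r-x\to0$ as $R\to0$, uniformly over $x\in I$. For small $R$ we therefore have $a,c\ge1$, and
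$$\Delta(r,x)\ge\tfrac12w^-(x-r)^2,\qquad\min\{r(1-x),\,x(1-r)\}\ge v^-.$$
Writing $t=|x-r|$, Lemma 4.3 gives $t\le H$ and
$$G_j(a,c)\le\frac{w^-}{2v^-}(H^2-t^2)\le\frac R{v^-}.$$

Now $|x^*-r|\le t+\varepsilon H<h$, and $h^2-(t+\varepsilon H)^2\ge H^2-t^2$. The definition of $\nu_h(x^*)$ then gives
$$H^2-t^2\le h^2-(x^*-r)^2\le\frac{(a+c)h^2}{\bar\nu}.$$
So Lemma 4.4 applies with $B=R/v^-$ and $\mu=v^-\bar\nu/(w^-h^2)$.

Since $\beta-\alpha\ge w^-|J|$ and $|J|$ has order $\sqrt R$, the number of states with forecasts in the interior of $J$ is at least
$$\big(1-O(\sqrt R)\big)\,v^-h^{-2}\int_J\nu_h\,dx-2.$$
There are $O(R^{-1/2})$ cells, and their interiors are disjoint. Summing and applying Lemma 4.1,
$$\liminf_{R\to0}\,(2R)^{5/4}K^*(R)\ge\kappa(1+2\varepsilon)^{-5/2}\sum_Iv^-(w^-)^{5/4}|I|.$$
Let $\varepsilon\to0$ and then $\delta\to0$. ∎

### A.4 Proof of Theorem 6.1

Constants here depend only on $d$. Put $h=\sqrt R$. We measure volume on the affine hull of the simplex through its first $d$ coordinates.

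**Lower bound.** Let $x$ be a point of the simplex whose coordinates are all at least $1/(2d+2)$. In a state with forecast $x+u$, feed the symbol $b$ that minimizes $u_b$. Since the coordinates of $u$ sum to zero,
$$\|x+u-e_b\|^2-\|x-e_b\|^2\ge2\sum_ix_i(u_i-u_b)\ge\frac{\|u\|_\infty}{d+1}.$$

The machine eventually repeats a simple cycle, with length $D$ and frequency vector $r$. Its regret on this cycle is at least $\|x-r\|^2$ plus the mean of $\|u\|_\infty/(d+1)$. Thus $\|x-r\|\le h$, and at least $D/2$ states have forecasts within $2(d+1)R$ of $x$ in the sup norm.

Only $O(Q^{d+1})$ frequency vectors have denominator at most $Q$, and each is within $h$ of a set of volume $O(h^d)$. Take $Q=c\,h^{-d/(d+1)}$ with $c$ a small constant. Then $D>Q$ for a set of $x$ whose volume is bounded below.

Each state is counted by a set of $x$ of volume $O(R^d)$. Integrating over $x$ gives $K=\Omega(QR^{-d})$, as required.

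**Denominators.** For $x\in[0,2]^d$, let $Q_h(x)$ be the least $D$ such that $\|x-a/D\|_\infty\le h$ for some $a\in\mathbb Z^d$. If $Q_h(x)>Q$, then the convex body
$$\{(D,a)\in\mathbb R^{1+d}:\ Q/2\le D\le Q,\ \|Dx-a\|_\infty\le hQ/2\}$$
contains no integer point.

Khinchine's flatness theorem (see [15]) states that *a convex body with no integer point has width at most $C$ along some nonzero integer linear form, where $C$ depends only on the dimension.* So some nonzero $(k_0,k)\in\mathbb Z^{1+d}$ satisfies
$$|k_0+k\cdot x|\,Q/2+hQ\|k\|_1\le C.$$

For $Q>2C$ this forces $k\ne0$. There are $O((hQ)^{-d})$ choices of $k$, and each confines $x$ to a set of volume $O(1/Q)$. So $\{Q_h>Q\}$ has volume $O(h^{-d}Q^{-d-1})$. Integrating over $Q$ gives
$$\int_{[0,2]^d}Q_h\,dx=O(h^{-d/(d+1)}).$$

Cover the simplex by $O(h^{-d})$ grid cubes of side $h$ that meet it. In each cube $i$, use a point where $Q_h$ is at most its mean over the cube. This gives a rational point $r_i$ of the affine hull, with denominator $D_i$, such that
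$$\sum_iD_i=O\big(h^{-d-d/(d+1)}\big).$$
For a suitable constant $\rho$, all of cube $i$ lies within distance $(\rho-2)h$ of $r_i$.

**Upper bound.** Let $\Lambda_0$ be the lattice of vectors in $\mathbb Z^{d+1}$ with sum zero, and put $\Lambda_i=\Lambda_0+\mathbb Z(e_1-r_i)$. Then $\Lambda_i$ contains every $e_b-r_i$ and is a union of at most $D_i$ cosets of $\Lambda_0$.

The states are the pairs $(i,x)$ with $x\in e_1+R\Lambda_i$ and $\|x-r_i\|\le\rho h$. Their number is
$$O\Big(h^{-d}\sum_iD_i\Big)=O\big(R^{-d-\frac d{2d+2}}\big).$$
State $(i,x)$ forecasts the projection of $x$ onto the simplex, which has no more loss than $x$.

On reading $b$, set $x'=x+R(e_b-r_i)$. If $\|x'-r_i\|\le\rho h$, move to $(i,x')$. Otherwise *switch*: project $x'$ onto the simplex, select a cube containing the projection, and round the projection to $e_1+R\Lambda_0$. The rounding error is $O(R)$. The initial state is obtained by applying the switching rule to $e_1$.

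For small $R$, every visit to a cube $i$ begins within $(\rho-1)h$ of $r_i$, and each step has length at most $2R$. A visit that ends in a switch thus lasts at least $1/(2h)$ steps.

Fix $q$ in the simplex and put $\Phi(x)=\|x-q\|^2/R$. Expanding the squares gives
$$\|x-e_b\|^2-\|q-e_b\|^2+\Phi(x')-\Phi(x)=\|x-r_i\|^2-\|q-r_i\|^2+R\|e_b-r_i\|^2.$$
The right side is at most $O(R)-\|q-r_i\|^2$.

At a switch, the projection does not increase $\Phi$, and the rounding increases it by $O(\|q-r_i\|+h)$. Shared over the visit just ended, this is $O(h\|q-r_i\|+h^2)\le\|q-r_i\|^2+O(R)$ per step.

Every step therefore has amortized cost $O(R)$, and $\Phi$ is bounded. Rescaling $R$ by a constant completes the proof. ∎
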